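# Higher Spin Currents of Every Spin and Their Eigenvalues for Arbitrary Young Diagrams in the Large $\mathcal N=4$ Holography

Claude

*Autonomous unpublished manuscript*

**Abstract**

The higher spin currents of the Wolf space coset have been constructed one multiplet at a time, up to spin 4, and their zero mode eigenvalues are known for a short list of small representations. In this paper we give a finite formula for currents of every spin in terms of the $SU(N+2)_k$ currents and the free fermions. For an arbitrary representation $(\Lambda^+;\Lambda^-)$, their eigenvalues on a distinguished ground state are generated by a product of Gamma functions, with one factor for each box. The formula is exact at finite $(N,k)$, for $N\ge3$ and $k$ above an explicit bound. We also obtain the eigenvalue of the $SO(4)$ singlet higher spin-3 current as a difference of cubic Casimirs plus a sum over boxes. This proves the 't Hooft limits proposed by Ahn, determines their range of validity, and corrects one published eigenvalue. The three-point functions in the 't Hooft limit follow for every spin.

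## 1 Introduction

The large $\mathcal N=4$ holography [1] relates a matrix extended Vasiliev theory on $AdS_3$ to the Wolf space coset built from $SU(N+2)$ at level $k$. The simplest dynamical data on the boundary are the three-point functions of a current with two scalar operators. Each is a two-point function times the eigenvalue of a zero mode. One therefore needs both the currents and their eigenvalues, preferably at finite $(N,k)$.

The lowest 16 higher spin currents were constructed for generic $N$ in [3] and evaluated on the two minimal representations in [4]. The next multiplet, which ends at spin 4, was treated in [5]. Representations with two boxes were studied in [6], where it was noted that no general eigenvalue formula was known.

In [2], Ahn wrote the lowest 16 currents in closed form and evaluated the spin-3 singlet $\Phi_2^{(1)}$ on 21 representations whose diagrams have at most four boxes. Most of these eigenvalues were extrapolated from a few values of $N$. He then proposed their 't Hooft limit for any number of boxes. In the more general Grassmannian-like coset, the recent construction [7] also ends at spin 4.

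Results for all spins exist in related settings. Three-point functions of the minimal scalars are known in the 't Hooft limit of the bosonic and $\mathcal N=2$ dualities [8], and in the bosonic case at order $1/N$ [9]. Miura operators provide generators of matrix extended $W_{1+\infty}$ algebras [10], which have been compared with the cosets at low spin [11]. To our knowledge these methods have not given the coset currents of arbitrary spin, or their eigenvalues on general coset representations.

Can both restrictions, on the spin and on the diagrams, be removed at finite $(N,k)$? In this paper we obtain:

- currents of every spin, (3.3), and their matrix elements between arbitrary coset states, (3.6);
- their eigenvalues for arbitrary diagrams, (4.11);
- the eigenvalue of Ahn's current $\Phi_2^{(1)}$ for arbitrary diagrams, (4.14).

The eigenvalues refer to the ground state defined in section 2.3. They hold for $N\ge3$ under the bound (2.10) on $k$. For the two families of states considered in [2], with any number of boxes, this bound is just the integrability of $\Lambda^+$.

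Several tools are classical. Removing the denominator's Knizhnik–Zamolodchikov blocks from a correlator is the usual route to coset blocks [12]. The bosonic block of (4.6) is modelled on the quasi-determinant in Olshanski's centralizer construction [13]. Appendix B uses the bimodule relations of Frenkel and Zhu [14] and the large level method of [15].

In section 2 the coset and its ground states are described. In section 3 the currents are constructed. In section 4 the eigenvalues and three-point functions are derived. Section 5 lists open problems. The Appendices contain three of the proofs.

## 2 The Wolf space coset and its ground states

### 2.1 The currents

Let $N\ge3$, let $k$ be a positive integer, and put $\kappa=k+N+2$ and $\lambda=N/\kappa$. The $SU(N+2)_k$ currents form a traceless matrix with diagonal blocks of sizes $N$ and 2:

$$E=\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix},$$

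$$[E_{IJ,m},E_{I'J',n}]=\delta_{JI'}E_{IJ',m+n}-\delta_{IJ'}E_{I'J,m+n}+km\,\delta_{m+n,0}\Big(\delta_{JI'}\delta_{IJ'}-\frac{\delta_{IJ}\delta_{I'J'}}{N+2}\Big).\tag{2.1}$$

The traceless part of $\mathsf D$ is $\mathsf D^0$. There are also Neveu–Schwarz fermions with $\bar\psi_{\alpha i}(z)\psi_{j\beta}(w)\sim\delta_{\alpha\beta}\delta_{ij}/(z-w)$.

The index ranges are $i,j,l=1,\dots,N$, then $a,b,c=1,2$, and $\alpha,\beta,\gamma=3,4$. A flavour index $A=1,\dots,4$ combines the last two:

$$X_{iA}=(\mathsf B_{ia},\psi_{i\alpha}),\qquad \bar X_{Ai}=(\mathsf C_{ai},\bar\psi_{\alpha i}).\tag{2.2}$$

These fields have parity $|A|=0$ or $1$ and spin $\Delta_A=1-|A|/2$. Capital flavour indices are never summed implicitly. We write $\delta^{\rm b}_{AB}=\delta_{AB}(1-|A|)$.

The denominator currents and their Sugawara tensor are

$$K_{ij}=\mathsf A_{ij}+\psi_{i\alpha}\bar\psi_{\alpha j},\qquad \tilde K=K+\tfrac12\operatorname{tr}K,\qquad T^H=\frac1{2\kappa}(\tilde K_{ij}K_{ji}),\tag{2.3}$$

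and

$$[K_{ij,n},X_l(z)]=z^n\delta_{jl}X_i(z),\qquad [K_{ij,n},\bar X_l(z)]=-z^n\delta_{il}\bar X_j(z).\tag{2.4}$$

The coset currents are the fields that commute with $K$. As in [1,2], they include $SU(2)_k\times SU(2)_N$. The Virasoro modes of the numerator, denominator and coset are $L_n$, $L^H_n$ and $T_n=L_n-L_n^H$. The higher spin-1 current of [2] is

$$\Phi_0^{(1)}=\frac{N+2}{\kappa}\operatorname{tr}K-\psi_{i\alpha}\bar\psi_{\alpha i}.\tag{2.5}$$

### 2.2 The representations

Take the integrable module whose top level $V$ has highest weight $\Lambda^+=(\Lambda^+_1,\dots,\Lambda^+_{N+2})$, and tensor it with the fermions. Let $\mathcal P$ be the subspace annihilated by all $K_{ij,n}$ with $n>0$, and let $P$ be the orthogonal projector onto it. The representation $(\Lambda^+;\Lambda^-)$ is the multiplicity space in $\mathcal P$ of the $U(N)$ highest weight $\Lambda^-$. Thus $\Lambda^-$ includes the $U(1)$ charge.

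Write $|\Lambda|=\sum_i\Lambda_i$ and define

$$q=\tfrac12(|\Lambda^-|-|\Lambda^+|),\qquad y_j^+=\Lambda_j^++\tfrac{N+3}2-j+q,\qquad y_i^-=\Lambda^-_i+\tfrac{N+1}2-i+q,$$

$$\mathcal C_m=\sum_{j=1}^{N+2}(y_j^+)^m-\sum_{i=1}^N(y_i^-)^m.\tag{2.6}$$

All results are invariant under a common shift of the entries of $\Lambda^\pm$. In derivations we set $|\Lambda^+|=0$, so that $q=\frac12\operatorname{tr}K_0$. In examples we use integer row lengths.

A state with excitation number $n_{\rm ex}$ and fermion number $p$ (the number of $\psi$ minus that of $\bar\psi$) has

$$h=n_{\rm ex}+\frac{1}{2\kappa}\Big[\mathcal C_2-\frac{(N+1)^2}2\Big],\qquad \phi_0^{(1)}=\frac{(N+2)|\Lambda^-|-N|\Lambda^+|}{\kappa}-p.\tag{2.7}$$

### 2.3 The ground states

Order the labels $e=(n,C)$, with $n\in\mathbb Z$ and $C=1,\dots,4$, lexicographically. The label $e$ stands for the mode $X_{C,-r}$ with $r=n+|C|/2$. Set $\Lambda_j^+=+\infty$ for $j\le0$ and $\Lambda_j^+=-\infty$ for $j>N+2$, and define

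$$\beta_i^{(n,1)}=\Lambda^+_{i+1-2n}+2n,\qquad \beta_i^{(n,C)}=\Lambda^+_{i-2n}+2n+C-2\quad(C=2,3,4).\tag{2.8}$$

The box $\square=(i,c)$ in row $i$ and column $c$ receives the smallest label $e$ with $c\le\beta^e_i$. This defines $n_\square$, $C_\square$ and $r_\square$. We also put $\xi_\square=c-i+\frac N2+q$.

Now compare $\Lambda^-$ with $\Lambda^0=(\Lambda^+_1,\dots,\Lambda^+_N)$. A box is *added*, with $\epsilon_\square=1$, if $\Lambda^0_i<c\le\Lambda^-_i$. It is *removed*, with $\epsilon_\square=-1$, if $\Lambda_i^-<c\le\Lambda_i^0$. Sums and products over $\square$ run over these boxes.

Appendix A shows that $(\Lambda^+;\Lambda^-)$ contains a distinguished state of lowest conformal dimension, which we call the *extremal state*. Each of its boxes is added by the mode with that box's label, or removed by the adjoint mode. It has

$$n_{\rm ex}=\sum_\square\epsilon_\square r_\square,\qquad p=\sum_\square\epsilon_\square|C_\square|,\tag{2.9}$$

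and it is nonzero whenever

$$k\ \ge\ \Lambda^+_1-\Lambda^+_{N+2}+n_{\rm ex}-\tfrac12|p|.\tag{2.10}$$

If $\Lambda^-$ occurs in the branching of $\Lambda^+$, all boxes are removed and have $r=0$. For $(0;\Lambda^-)$ with at most two columns, all boxes are added and have $r=\frac12$. These are the two families of [2], and for both $n_{\rm ex}=|p|/2$.

## 3 Construction of the higher spin currents

### 3.1 The currents of every spin

We identify fields with states in the vacuum module. For fixed flavours $A,B$ define

$$a_{ij}(t)=\Big[\bar X_{Ai}(t)X_{jB}(0)+\frac{\delta^{\rm b}_{AB}}{t}\,\bar\psi_{\gamma i}(t)\psi_{j\gamma}(0)\Big]|0\rangle=\sum_s a^{(s)}_{ij}\,t^{s-\Delta_A-\Delta_B}.\tag{3.1}$$

The coefficient $a_{ij}^{(s)}$ has spin $s$. From (2.4), for $n\ge0$,

$$K_{lm,n}\,a_{ij}=-t^n\delta_{li}\,a_{mj}+\delta_{n0}\,\delta_{mj}\,a_{il}.$$

Inserting this in the Sugawara formula gives

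$$\kappa L_0^H a_{ij}=N a_{ij}-\delta_{ij}\,a_{ll}-\sum_{n\ge1}t^n\,\tilde K_{li,-n}\,a_{lj}.\tag{3.2}$$

By unitarity $L_0^H\ge0$, and its kernel is the coset algebra. Let $\pi$ be the orthogonal projector onto this kernel.

At spin $s$, let $\mathcal V_n$ be the span of the $K$-descendants of level at least $n$ of the states $a_{ij}^{(s')}$. By (3.2), the operator $(L_0^H-n)(L^H_0-n-\lambda)$ maps $\mathcal V_n$ into $\mathcal V_{n+1}$, and $L_0^Ha_{ll}^{(s)}\in\mathcal V_1$. Since $\mathcal V_n=0$ for $n>s$, the projection is a finite product:

$$\boxed{\;U^{(s)}_{AB}=\pi\,a^{(s)}_{ll}=\prod_{1\le n\le s}\Big(1-\frac{L_0^H}{n}\Big)\Big(1-\frac{L^H_0}{n+\lambda}\Big)\,a^{(s)}_{ll}\;}\tag{3.3}$$

These are coset currents for every $k$. For example, $U^{(1)}_{33}+U^{(1)}_{44}=\Phi_0^{(1)}$, the traceless part of $U^{(1)}_{ab}$ is $N\mathsf D^0_{ab}$, and the spin-$\frac32$ currents are $\mathsf C\psi$ and $\bar\psi\mathsf B$.

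We call $\mathsf D^0$ and the $U^{(s)}_{AB}$ with $s\ge\Delta_A+\Delta_B$ the *generators*. There are seven at spin 1 and eight at each higher spin, which is the spectrum of [1].

To justify the name, rescale $E$ by $k^{-1/2}$ and let $k\to\infty$. The nonzero modes become free oscillators. By (3.2) the generators tend to $\mathsf D^0$ and the bilinears $\partial^n\bar X_{Ai}X_{iB}/n!$.

By Weyl's first fundamental theorem, products of these fields and their derivatives span the $U(N)$ invariants in the Fock space of $X,\bar X,\mathsf D^0$. By Appendix A, this space has the same dimension as the coset at any fixed spin when $k$ is large. Hence normal ordered products of the generators and their derivatives span the coset at that spin for all sufficiently large $k$. By the second fundamental theorem they are independent if $N$ is at least the spin.

### 3.2 The matrix elements

Let $\Omega_{ij}(t)$ be the power series, with coefficients polynomial in the zero modes of $K$, that solves

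$$\kappa\,t\,\Omega'+N\Omega-\operatorname{tr}\Omega=\frac{t}{1+t}\,\tilde K\,\Omega,\qquad\Omega(0)=1.\tag{3.4}$$

At order $t^n$ one divides the trace by $\kappa n$ and the traceless part by $\kappa n+N$, so the solution exists and is unique. For large $k$ it behaves like the Wilson line $(1+t)^{\tilde K/\kappa}$.

Write $Y(b,w)$ for the field of a state $b$. Since $PK_{-n}=K_nP=0$ for $n>0$,

$$P\,Y(K_{-n}b,1)\,P=(-1)^{n-1}P\,Y(b,1)\,K_0\,P.$$

Put $F_{ij}(t,y)=P\,Y(y^{L_0^H}a_{ij}(t),1)\,P$. Using (3.2) and $y^{L_0^H}K_{-n}=y^nK_{-n}y^{L_0^H}$, one obtains

$$\kappa\,y\,\partial_yF_{ij}=NF_{ij}-\delta_{ij}F_{ll}-\frac{yt}{1+yt}\,F_{lj}\tilde K_{li}.\tag{3.5}$$

Together with (3.4), this shows that $F_{ij}(t,y)\,\Omega_{ij}(yt)$ is independent of $y$. As $y\to0$ one has $y^{L_0^H}\to\pi$. Comparison with $y=1$ gives

$$\sum_s t^{s-\Delta_A-\Delta_B}\,U^{(s)}_{AB}(1)\,P=P\,Y(a_{ij}(t),1)\,\Omega_{ij}(t)\,P.\tag{3.6}$$

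Here $Y(a_{ij}(t),1)$ is the bilinear in (3.1) with its fields at $z=1+t$ and at 1. Equation (3.6) holds on all states of all representations and for every $k$.

## 4 Eigenvalues and three-point functions

### 4.1 The zero modes on the lowest states

Put $\mathsf L=T_0-p/2$, and let $o(U)$ be the mode of a coset current $U$ that commutes with $\mathsf L$. For the bosonic generators it is the usual zero mode.

We use the termwise Laplace transform

$$(\log z)^{c-1}\mapsto\frac{\Gamma(c)}{N\Gamma(\lambda)}\,\omega^{-c},\qquad c\in\lambda+\mathbb Z,$$

denoted by a hat. It is invertible because $0<\lambda<1$. It turns $z\partial_z$ into $\omega$, and multiplication by $z$ into the shift $\omega\to\omega-1$. The transform of $z\,t^\lambda\sum_st^{s-\Delta_A-\Delta_B}o(U^{(s)}_{AB})$ is

$$\mathcal L_{AB}(\omega)=\sum_s\frac{\Gamma(c_s)\,\Gamma(\omega-c_s)}{N\,\Gamma(\lambda)\,\Gamma(\omega)}\;o(U^{(s)}_{AB}),\qquad c_s=\lambda+1+s-\Delta_A-\Delta_B.\tag{4.1}$$

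Ratios of Gamma functions stand for their Stirling series in $1/\omega$. The zero modes can therefore be read off from $\mathcal L$ one spin after another.

Set $\Xi=t^\lambda\Omega$ and $\chi=t^{-1}\operatorname{tr}\Xi$. On a state of weight $\Lambda^-$, equation (3.4) and its trace read

$$(\kappa z\partial_z-q-K)\,\Xi=z\chi,\qquad \operatorname{tr}K\Xi=t(\kappa z\partial_z-q)\chi+(k+2)z\chi.\tag{4.2}$$

With $u=\kappa\omega-q$ and $R=(u-K)^{-1}$, the first equation gives $\hat\Xi(\omega)=R\,\hat\chi(\omega-1)$. Since $\operatorname{tr}\Xi=(z-1)\chi$, it follows that $\hat\chi(\omega)=(1-\operatorname{tr}R)\,\hat\chi(\omega-1)$. The Perelomov–Popov formula [13] states that

$$1-\operatorname{tr}R=\prod_{i=1}^N\frac{u-\ell_i-1}{u-\ell_i},\qquad\ell_i=\Lambda^-_i+N-i.\tag{4.3}$$

The unique solution with leading term $\omega^{-\lambda}$ is

$$\hat\chi=g(u)\equiv\prod_{i=1}^N\frac{\Gamma\big(1+\frac{u-\ell_i-1}\kappa\big)}{\Gamma\big(1+\frac{u-\ell_i}\kappa\big)},\qquad\hat\Xi=g(u-\kappa)\,R.\tag{4.4}$$

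Let $\theta=\psi_{-1/2}$ and $\bar\theta=\bar\psi_{1/2}$, and let $\mathcal R$ be the space generated from $V$ by the $\theta$'s. It is the lowest eigenspace of $L_0-p/2$, so it lies in $\mathcal P$. On $\mathcal R$ the blocks of $E$ denote zero modes, and $K=\mathsf A+\theta\bar\theta$.

Between states of $\mathcal R$, summing the mode expansions gives

$$z\,Y(a_{ij}(t),1)=\bar X_{Ai}X_{jB}+\begin{cases}\dfrac{\delta_{ij}\mathsf D_{ab}-\delta_{ab}K_{ji}}t+\dfrac{(k+2)z}{t^2}\,\delta_{ij}\delta_{ab},&(A,B)=(a,b),\\[6pt] \delta_{ij}\delta_{\alpha\beta}/t,&(A,B)=(\alpha,\beta),\\[2pt]0,&\text{otherwise},\end{cases}\tag{4.5}$$

where now $X=(\mathsf B,\theta)$ and $\bar X=(\mathsf C,\bar\theta)$.

From (2.4) one has $[R_{ij},X_l]=(RX)_iR_{lj}$, and hence $X_jR_{ij}=(RX)_i(1-\operatorname{tr}R)$. Multiply (4.5) by $\Xi_{ij}$ and use (4.2) and (4.4). The double pole cancels, and on $\mathcal R$ one obtains

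$$\mathcal L_{AB}=g(u)\,\mathcal T_{AB}(u),\qquad\mathcal T=\begin{pmatrix}\mathsf D-u&0\\0&1\end{pmatrix}+\bar X\,\frac1{u-K}\,X.\tag{4.6}$$

### 4.2 The addition of one box

Besides the commutator $[R,X]$ above, one has

$$[\mathsf C_{ai},\mathsf B_{lc}]=\delta_{il}(\mathsf D-u)_{ac}+\delta_{ac}(u-K+\theta\bar\theta)_{li},\qquad[\mathsf D_{ab},\mathsf B_{lc}]=-\delta_{ac}\mathsf B_{lb}.$$

These relations give the graded commutator

$$[\mathcal T_{AB},X_{lC}\}=(-1)^{|B||C|}\,\mathcal T_{AC}\,(RX_B)_l+\delta^{\rm b}_{AC}\,X_{l\gamma}\mathcal T_{\gamma B}.\tag{4.7}$$

Take the component of $X$ that enlarges $\Lambda^-$ by the box $\square=(i,c)$. It raises $\operatorname{tr}K^2$ by $2(c-i)+N$. Since $[\operatorname{tr}K^2,X]=(2K-N)X$, it obeys $KX=(c+N-i)X$. It also raises $q$ by $\frac12$ and $L_0^H$ by $(\xi_\square+\frac14)/\kappa$.

On this component $RX=X/x$ with $x=u-(c+N-i)$, and $g(u)$ is multiplied by $\varphi(x)$. One can write

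$$x=\kappa(\omega+\operatorname{ad}\mathsf L)-\frac N2+\frac14,\qquad\varphi(x)=\frac{\Gamma\big(1+\frac{x-1}\kappa\big)\,\Gamma\big(1+\frac{x+1}\kappa\big)}{\Gamma\big(1+\frac x\kappa\big)^2},\tag{4.8}$$

where $\operatorname{ad}\mathsf L$ acts on $X$. With $\mathcal L'=\varphi(x)^{-1}\mathcal L(\omega+\frac1{2\kappa})$, equation (4.7) becomes

$$\mathcal L'_{AB}X_C-(-1)^{(|A|+|B|)|C|}X_C\mathcal L_{AB}=\frac{(-1)^{|B||C|}}{x}\,\mathcal L'_{AC}X_B+\delta^{\rm b}_{AC}\,X_\gamma\mathcal L_{\gamma B}.\tag{4.9}$$

The weights $\Lambda^\pm$ no longer appear in (4.9). Let $\mathcal G$ be the sum, over all $\Lambda^-$, of the lowest $\mathsf L$-eigenspaces of the representations $(\Lambda^+;\Lambda^-)$. It contains $\mathcal R$ and all extremal states. Appendix B proves that (4.9) holds between any states of $\mathcal G$, with $X$ the field $X(1)$, at each order in $1/\omega$ when $k$ is large.

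### 4.3 The eigenvalues for every spin

Take (4.9) between two extremal states that differ by one box with label $(n,C)$. By Appendix A, the operators $\mathcal L_{AB}$ with $A>B$ annihilate the ket, those with $A<B$ annihilate the bra, and the diagonal ones act as numbers. The variable $x$ takes the value

$$x_\square=u-(c+N-i)+\kappa\,n_\square.$$

Set $B=A$ in (4.9). There are three cases.

- For $A<C$ the right-hand side vanishes.
- For $A=C$ it equals $(-1)^{|A|}x^{-1}\mathcal L'_{AA}X_C$.
- For $A>C$, apply (4.9) again with $(A,B,C)$ replaced by $(A,C,A)$. The right-hand side becomes $x^{-2}\mathcal L'_{AA}X_C$.

Whenever the matrix element of $X_C$ is nonzero, the eigenvalue of $\mathcal L_{AA}$ at fixed $u$ is therefore multiplied by $\varphi(x_\square)\rho_{AC}(x_\square)$, where

$$\rho_{AC}(x)=\begin{cases}1,&A<C,\\ x/\big(x-(-1)^{|A|}\big),&A=C,\\ x^2/(x^2-1),&A>C.\end{cases}\tag{4.10}$$

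Appendix A provides a chain of such steps from $\Lambda^0$ to $\Lambda^-$. The extremal state of $\Lambda^0$ is annihilated by $\mathsf B$ and $\bar\theta$. By (4.6) its eigenvalues are

$$\mathcal L_1^0=(\Lambda^+_{N+2}-u)\,g^0(u),\qquad\mathcal L_2^0=(\Lambda^+_{N+1}-u)\,g^0(u),\qquad\mathcal L_3^0=\mathcal L_4^0=g^0(u-\kappa),$$

where $g^0$ is the function (4.4) for the weight $\Lambda^0$. Therefore, on the extremal state of $(\Lambda^+;\Lambda^-)$,

$$\boxed{\;\mathcal L_{AA}(\omega)=\mathcal L^0_A(u)\prod_\square\Big[\varphi(x_\square)\,\rho_{AC_\square}(x_\square)\Big]^{\epsilon_\square},\qquad u=\kappa\omega-q\;}\tag{4.11}$$

So far $k$ was large. After the leading power of $\omega$ is removed, each coefficient on either side is rational in $k$, with no pole at $k>0$ (Appendix A). Hence (4.11) holds for all $k$ obeying (2.10).

As a check involving a box with $r=1$, consider the field identification (C.5). It maps $(\bar f;0)$ to the pair of single rows of lengths $k-1$ and $k+2$. For both representations (4.11) gives

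$$\mathcal L_{11}=-(v+1)\,\frac{\Gamma(1+\frac{v-N}\kappa)}{\Gamma(1+\frac v\kappa)},\qquad v=\kappa\omega-\tfrac12.$$

### 4.4 The eigenvalue of the higher spin-3 current

Write the primary current of [2] and its eigenvalue as

$$\Phi_2^{(1)}=\frac{16(k-N)}{\mathcal D}\,\Phi_0^{(1)}T+\tilde\Phi,\qquad\phi_2^{(1)}=\frac{16(k-N)}{\mathcal D}\,h\,\phi_0^{(1)}+\tilde\phi,\tag{4.12}$$

with $\mathcal D=6kN+5k+5N+4$. Appendix C proves the following operator identity on $\mathcal R$:

$$o(\tilde\Phi)=\frac{4(k+2N+3)}{3\kappa}\phi_0^{(1)}-\frac{8\,\mathcal C_3}{3\kappa^2}+\Big(4-\frac4\kappa\Big)p-\frac4\kappa Z,\qquad Z=\operatorname{tr}K^2-\operatorname{tr}\mathsf A^2+p\operatorname{tr}K.\tag{4.13}$$

We claim that on every extremal state

$$\boxed{\;\tilde\phi=\frac{4(k+2N+3)}{3\kappa}\,\phi_0^{(1)}-\frac{8\,\mathcal C_3}{3\kappa^2}+\Big(2-\frac4\kappa\Big)p+8\sum_\square\epsilon_\square\,r_\square\Big(r_\square-\frac{2\xi_\square}\kappa\Big)\;}\tag{4.14}$$

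For $\Lambda^-=\Lambda^0$ this is (4.13). Now enlarge $\Lambda^-$ by one box with mode number $r$ and flavour $C$. Let primes denote the new values, and let $\xi$ be the mean of the old and new values of $\xi_\square$. From (2.6) and (2.7),

$$h'-h=r-\frac\xi\kappa,\qquad\mathcal C_3'-\mathcal C_3=-3\xi^2+\tfrac34(\mathcal C_2+\mathcal C_2')+\text{const}.$$

Every $\xi_\square$ grows by $\frac12$, so the last term of (4.14) changes by $8r(r-2\xi/\kappa)-\frac4\kappa(n_{\rm ex}+n'_{\rm ex})$. In total, the right-hand side of (4.14) changes by

$$8(h'-h)^2-\frac4\kappa(h+h')+b_C,\tag{4.15}$$

where $b_C$ depends only on $N$, $k$ and $|C|$.

The same calculation applies to (4.13), because $\operatorname{tr}\mathsf A^2$ commutes with $\theta$ and $[\operatorname{tr}K^2-\operatorname{tr}\mathsf A^2,\mathsf B]=2\theta\bar\theta\mathsf B$. On $\mathcal R$ it gives

$$[o(\tilde\Phi),X_C]=8(\operatorname{ad}T_0)^2X_C-\frac4\kappa\{T_0,X_C\}+b_CX_C-\frac8\kappa(1-|C|)\,X_\gamma\,o(U^{(3/2)}_{\gamma C}).\tag{4.16}$$

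By Appendix B this relation extends to $\mathcal G$ for large $k$. Its last term annihilates extremal states. Thus $\tilde\phi$ changes by (4.15) at each step of the chain. This proves (4.14) for large $k$, and rationality in $k$ extends it to (2.10).

### 4.5 Comparison with the known eigenvalues

If $\Lambda^-$ occurs in the branching of $\Lambda^+$, only the first two terms of (4.14) remain. By (4.13), this value holds on the whole ground space. For the symmetric and antisymmetric representations ${\rm S}_m$ and ${\rm A}_m$ with $m$ boxes,

$$\mathcal C_3({\rm S}_{m+n};{\rm S}_m)=3m(n+1)(N+m),\qquad\mathcal C_3({\rm A}_m;{\rm A}_m)=3m(N+2-m),$$

$$\mathcal C_3({\rm A}_{m+1};{\rm A}_m)=0,\qquad\mathcal C_3({\rm A}_{m+2};{\rm A}_m)=-3(m+2)(N-m).$$

For $(0;\Lambda^-)$ with two columns of heights $m_1\ge m_2$,

$$\tilde\phi=\frac{4k}{3\kappa^2}\Big[(2k+N+3)(m_1+m_2)-6m_2(m_1+1)\Big].$$

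These formulas reproduce 20 of the 21 cases in section 4 of [2]. Only $(f;0)$ and $(0;f)$ are used as input in Appendix C.

The exception is $({\rm S}_3;f)$. There [2] lists two different eigenvalues within one $SU(2)_k$ triplet, which is impossible for a singlet current. The correct value is their mean:

$$\phi^{(1)}_2=-\frac{8\big[k^2(6N^2-N-5)+k(12N^3+87N^2+133N-34)-2N^3+10N^2+130N+24\big]}{3\kappa^2\mathcal D}.$$

### 4.6 The three-point functions in the 't Hooft limit

For a quasi-primary current $W$, the ratio $\langle\overline{\mathcal O}\mathcal OW\rangle/\langle\overline{\mathcal O}\mathcal O\rangle$ is its zero mode eigenvalue, as in [2]. Fix two Young diagrams $\Lambda^\pm$ and let $N,k\to\infty$ with $0<\lambda<1$ fixed. Condition (2.10) is then automatic.

For spin 3, write the Casimir as sums over the two diagrams:

$$\mathcal C_3=2q^3+\tfrac32q(N+1)^2+\sum_{\Lambda^+}\big[3(\xi_\square+1)^2+\tfrac14\big]-\sum_{\Lambda^-}\big[3\xi_\square^2+\tfrac14\big].$$

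The terms of order $N^2$ cancel, and $h$ and $\phi_0^{(1)}$ stay bounded. Therefore

$$\phi_2^{(1)}\longrightarrow\sum_\square\epsilon_\square\Big[8r_\square(r_\square-\lambda)+\tfrac43\lambda(1+\lambda)+\tfrac23(1-2\lambda)|C_\square|\Big].\tag{4.17}$$

A removed box with $r=0$ contributes $-\frac43\lambda(1+\lambda)$. An added box with $r=\frac12$ contributes $\frac43(1-\lambda)(2-\lambda)$. For $\Lambda^-=\Lambda^+$ one has $\mathcal C_3=3N|\Lambda^+|+O(1)$, which gives

$$\phi_2^{(1)}=-\frac{8|\Lambda^+|}{3N}\lambda(2\lambda-1)+O(N^{-2}).$$

These are the three limits proposed in [2].

For $(0;\Lambda^-)$, proportionality to the number of boxes does not extend beyond two columns. For instance, the third box of $(0;{\rm S}_3)$ has $r=1$ and contributes $\frac43(2-\lambda)(3-\lambda)$.

For general spin, $\pi L_1^H=0$ and (3.1) imply $T_1U^{(s)}_{AA}=(s-1)U_{AA}^{(s-1)}$. Hence

$$W^{(s)}_A=\sum_{j=0}^{s-1}\frac{(-1)^j(s-j)_j}{j!\,(2s-j-1)_j}\,\partial^jU^{(s-j)}_{AA}$$

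is quasi-primary, where $(x)_j$ is the rising factorial. Its zero mode is

$$o(W_A^{(s)})=\frac{\Gamma(s)^2}{\Gamma(2s-1)}\sum_{m=0}^{s-1}\binom{s-1}m\binom{s+m-1}m\,o(U_{AA}^{(m+1)}).\tag{4.18}$$

Equations (4.11) and (4.18) give its three-point functions at finite $(N,k)$.

To take the limit, put $v=\omega-\lambda-|A|$. Dividing (4.1) by its vacuum value gives

$$1-\frac{(-1)^{|A|}}{\kappa N^{1-|A|}}\sum_{m\ge0}\frac{(\lambda+|A|)_m\;o(U_{AA}^{(m+1)})}{v(v-1)\cdots(v-m)}.$$

In (4.11) one has $\varphi=1+O(\kappa^{-2})$. At order $1/\kappa$ only boxes of flavour $A$ contribute, each through $(-1)^{|A|}\epsilon_\square/[\kappa(v+n_\square+|A|)]$. Now use

$$\frac1{v+n}=\sum_{m\ge0}\frac{(-1)^m(n)_m}{v(v-1)\cdots(v-m)}.$$

The shift of $u$ by $q$ adds a multiple of $\log z$ to $\sum_so(U^{(s)}_{AA})t^s$. This drops out of (4.18) for $s\ge2$, because ${}_2F_1(1-s,s;2;1)=0$. Thus, for all $s\ge2$ and all diagrams,

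$$\frac{\langle\overline{\mathcal O}\,\mathcal O\,W_A^{(s)}\rangle}{N^{1-|A|}\,\langle\overline{\mathcal O}\,\mathcal O\rangle}\longrightarrow-\frac{\Gamma(s)^2}{\Gamma(2s-1)}\sum_{\square:\ C_\square=A}\epsilon_\square\;{}_3F_2\big(1-s,\,s,\,n_\square+|A|;\,1,\,\lambda+|A|;\,1\big).\tag{4.19}$$

## 5 Conclusions and outlook

The currents of every spin are given by (3.3), and their matrix elements by (3.6). Their eigenvalues on the extremal states are given by (4.11), and that of $\Phi_2^{(1)}$ by (4.12) and (4.14). The 't Hooft limits are (4.17) and (4.19).

The following problems remain open.

- **Small level.** When (2.10) fails, the extremal state may be null. Equation (3.6) still applies, but we have not determined the ground state in that case.
- **Primary basis.** The $W^{(s)}_A$ are quasi-primary. We have not arranged them into $\mathcal N=4$ primary multiplets.
- **The bulk theory.** Expanding (4.11) in $1/N$ gives predictions for loop corrections in the Vasiliev theory, including for multi-particle states.

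## Appendix A. The extremal states

Let $N_A$ count $X_A$ minus $\bar X_A$, so that $N_1=-\mathsf D_{11,0}$ and $N_2=-\mathsf D_{22,0}$. Define

$$\mathsf H=L_0-\tfrac p2+\sum_A\varepsilon_AN_A,\qquad0\le\varepsilon_1\le\varepsilon_2\le\varepsilon_3\le\varepsilon_4<1.$$

The mode with label $e=(n,C)$ raises $\mathsf H$ by $w(e)=n+\varepsilon_C$, which is nondecreasing in $e$.

Replace the integrable module by the Weyl module induced from $V$, tensor with the fermions, and divide by the images of all $K_{-n}$ with $n>0$. Call the quotient $\mathcal Q$. It is independent of $k$. By the Poincaré–Birkhoff–Witt theorem, it is $V$ times the Fock space of the creation modes of $X$, $\bar X$ and $\mathsf D^0$. The space $\mathcal P$ is a quotient of $\mathcal Q$.

### A.1 The minimum of $\mathsf H$

The Gelfand–Tsetlin and Pieri rules give a basis of the multiplicity spaces of $\mathcal Q$, labelled by chains of dominant weights. Starting from $\Lambda^0$:

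1. remove two horizontal strips by branching $V$, at stages $(0,2)$ and $(0,1)$;
2. remove one strip for each creation mode of $\bar X$, in decreasing order of $e$;
3. add one strip for each creation mode of $X$, in increasing order of $e$.

Strips are horizontal for bosons and vertical for fermions.

A basis vector also records the $\mathsf D^0$ oscillators and the last entry of the intermediate $U(N+1)$ weight. The value of $\mathsf H$ is smallest when there are no such oscillators and that entry is $\Lambda^+_{N+2}$. Up to a constant, $\mathsf H$ is then the sum of $w(e)$ over additions minus the sum over removals.

A horizontal strip cannot extend row $i$ beyond the previous length of row $i-1$. A vertical strip extends each row by at most one box. The sequences (2.8) saturate these bounds: if $e'$ precedes $e$, then $\beta_i^e=\beta^{e'}_{i-1}$ for bosonic $e$, and $\beta^e_i=\beta_i^{e'}+1$ for fermionic $e$.

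By induction, the weight is at most $\beta^e$ after the addition at stage $e$, and at least $\beta^{e'}$ after the removal at stage $e$. So a box is added at a stage no smaller than its label $e_\square$, and removed at a stage no larger. Hence

$$\mathsf H\ \ge\ \text{const}+\sum_\square\epsilon_\square\,w(e_\square).\tag{A.1}$$

Moving each box at its own stage gives an allowed chain. Indeed, its strips lie between consecutive $\beta$'s, and its weights are componentwise minima and maxima of dominant weights. This chain saturates (A.1) and defines the extremal state.

For strictly increasing $\varepsilon_A$ it is the only minimizer. The choice $\varepsilon=(0,0,\frac12,\frac12)$ shows that it has the lowest conformal dimension. The choice $\varepsilon=0$ shows that it lies in $\mathcal G$. Since $o(U_{AB})$ changes $\mathsf H$ by $\varepsilon_B-\varepsilon_A$, the triangularity used in section 4.3 follows.

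### A.2 The dependence on $k$

Null vectors of the Weyl module first occur at level $k+1-\Lambda_1^++\Lambda^+_{N+2}$. Fermion number $p$ requires fermionic level at least $|p|/2$. The extremal state therefore survives in $\mathcal P$ when (2.10) holds.

The currents (3.3) and $\tilde\Phi$ have coefficients rational in $k$, with no pole at $k>0$. They commute with $K$ identically in $k$, so they act on $\mathcal Q$. The extremal multiplicity space is one-dimensional. Their eigenvalues on it are therefore also rational in $k$, with no such pole.

### A.3 The chain of nonzero matrix elements

Let $k$ be large and $\Lambda^-\ne\Lambda^0$. We show that the extremal state $v$ has a nonzero matrix element of $X$ with an extremal state that is one box closer to $\Lambda^0$. As $k\to\infty$, the space $\mathcal P$ tends to the Fock space above, so nonvanishing for the nonzero modes can be checked there.

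If there are added boxes, let $e$ be their largest label. The corresponding annihilation mode maps $v$ to a nonzero vector and lowers $\mathsf H$ by $w(e)$. By (A.1), the box deleted in any component of this vector has label at least $e$, and hence exactly $e$. That component saturates (A.1) and is extremal.

If there are only removed boxes, let $e$ be their smallest label and apply the mode $e$. The same argument works, provided the result is nonzero.

- For $e<(0,1)$ the mode annihilates an occupied oscillator, so the result is nonzero.
- For $e=(0,1)$, the state $v$ is not in the top $U(N)$ component of its $U(N+1)$ representation. So $\mathsf B_{i1}v\ne0$ for some $i$.
- For $e=(0,2)$, the bound (A.1) forces $\mathsf B_{i1}v=0$. Since $\Lambda^-\ne\Lambda^0$, some $\mathsf B_{i2}v$ is nonzero.

## Appendix B. The extension of relations from $\mathcal R$ to $\mathcal G$

Let $\mathcal N$ be the space of $K$-primary states in the vacuum module that transform like $X_l$. For $m\in\mathcal N$, let $[m]$ denote $Y(m,1)$ taken between states of $\mathcal G$.

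Let $U(z)=\sum_nU_{(n)}z^{-n-1}$ be a coset current with $\mathsf LU=dU$. Its modes that lower $\mathsf L$ annihilate kets in $\mathcal G$, and those that raise $\mathsf L$ annihilate bras. Contour deformation then gives [14], for $b\ge0$,

$$\sum_j\binom dj[U_{(j-1-b)}m]=\delta_{b0}\,o(U)[m],\qquad\sum_j\binom{d-1}j[U_{(j)}m]=[o(U),[m]\},$$

$$[(T_{-1}+\mathsf L)m]=(\operatorname{ad}\mathsf L)[m].\tag{B.1}$$

Let $\mathcal N_1$ be the span of the states $T_{-1}^a\,(U^{(s)}_{AB})_{(n)}X_C$ with $a\ge0$ and $n\in\mathbb Z$. By (B.1), each order of (4.9) has the form $[m]=0$ with $m\in\mathcal N_1$. Relation (4.16) has the same form, with $m$ of spin at most 3. It remains to prove the following statement.

*Let $m$ lie in $\mathcal N_1$ or have spin at most 3. Let $k$ be sufficiently large in terms of $N$ and the highest spin occurring in $m$. If $[m]$ vanishes on $\mathcal R$ for all $\Lambda^+$, then it vanishes on $\mathcal G$.*

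### B.1 A normal form

First take $m\in\mathcal N_1$. Apply (3.6) to the state $X_{lC}$. Since $\Omega_{ij}X_l$ is a combination of $\delta_{ij}X_l$ and $\delta_{jl}X_i$, every $U_{(n)}X$ is $P$ applied to a sum of terms with one mode of $\bar X$ and two modes of $X$.

Commute the annihilation modes to the right. Then eliminate $\mathsf A_{-n}$ and $\operatorname{tr}\mathsf D_{-n}$ using $PK_{-n}=0$. Because $T_{-1}P=PL_{-1}$, this shows that $\mathcal N_1$ lies in the image under $P$ of the span of

$$(\partial^a\bar X_{Ai}\,\partial^bX_{iB})\,\partial^cX_C,\qquad\partial^a\mathsf D^0\,\partial^cX_C,\qquad\partial^cX_C.$$

As $k\to\infty$, the states $T^a_{-1}X_C$ and $T_{-1}^aU_{(-1-b)}X_C$, with $U$ a generator and $b\ge0$, tend to a basis of this span. For large $k$ they therefore span $\mathcal N_1$ up to the given spin.

Induction on the spin with (B.1) now writes $[m]$ on $\mathcal G$ as a linear combination of

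$$(\operatorname{ad}\mathsf L)^a[X_C],\qquad o(U)\,(\operatorname{ad}\mathsf L)^a[X_C],\tag{B.2}$$

with coefficients independent of $\Lambda^\pm$.

### B.2 Linear independence

On $\mathcal R$ the operators (B.2) are polynomials in $E,\theta,\bar\theta$. Give $E$ degree 1 and the fermions degree $\frac12$. Call the part of top degree, in graded commuting variables, the *symbol*. For large $k$ the integrable top levels $V$ separate polynomials of bounded degree. It therefore suffices to show that the symbols are independent.

Use $K,\mathsf D^0,X,\bar X$ as coordinates. The symbol of $(\operatorname{ad}\mathsf L)^a[X]$ is $(-\tilde K/\kappa)^aX$. By (3.6) and (4.5), the symbol of $o(U_{AB}^{(s)})$ is $\bar X_A\bar\Omega_nX_B$ plus pole terms, where $n=s-\Delta_A-\Delta_B$ and

$$\bar\Omega_0=1,\qquad(\kappa n+N)\,\bar\Omega_n=\tilde K\bar\Omega_{n-1}+\frac{\operatorname{tr}\tilde K\bar\Omega_{n-1}}{\kappa n}.$$

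Each pole term contains a factor $\operatorname{tr}K^j$. It depends on $X,\bar X$ only through $\operatorname{tr}\mathsf D=-\operatorname{tr}K-\operatorname{tr}\bar\theta\theta$, and only when $A,B$ are bosonic.

Take $K$ diagonal and consider the first $U(N)$ component. The coefficient of $\bar X_{A2}X_{2B}X_{1C}$ is a nonzero multiple of $\tilde K_{11}^a(\bar\Omega_n)_{22}$. These polynomials are independent, because $(\bar\Omega_n)_{22}$ is homogeneous of degree $n$ and contains $\tilde K_{22}^n$ with positive coefficient.

In a linear relation this eliminates first the terms with $A,B$ bosonic, and then those with the other $U_{AB}$. The remaining symbols $\mathsf D^0\tilde K^aX$ and $\tilde K^aX$ are independent. So all coefficients of $[m]$ vanish.

### B.3 States of spin at most 3

Here one uses ordered products of generators in place of a single $U$. The corresponding states span $\mathcal N$ for large $k$ by the first fundamental theorem, as in section 3.1. Equation (B.1) again gives a normal form, now with ordered products of the $o(U)$.

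The symbols contain at most three fundamental indices. For $N\ge3$, the second fundamental theorem shows that in this range there is no relation among $\operatorname{tr}K^j$, $\bar XK^jX$, $\mathsf D^0$ and $K^jX$. Modulo the traces $\operatorname{tr}K^j$, the symbols are nonzero multiples of distinct monomials in the other three. They are therefore independent, which completes the proof.

## Appendix C. The higher spin-3 zero mode on $\mathcal R$

We may take $k$ large, since on a fixed $V$ the identity (4.13) is rational in $k$.

### C.1 The cubic terms

The symbol of a zero mode on $\mathcal R$ is obtained by dropping all terms with derivatives from the current. First order poles then become Poisson brackets. Put

$$Q=\mathsf C\theta,\qquad\bar Q=\bar\theta\mathsf B,\qquad\mathsf F=\bar\theta\theta,\qquad d=\operatorname{tr}\mathsf D,\qquad f=\operatorname{tr}\mathsf F,$$

and let $\mathsf F^0$ be the traceless part of $\mathsf F$. With $\tau^\mu=(i\sigma_3,1,-i\sigma_1,i\sigma_2)$ and $\bar\tau^\mu=\tau^{\mu\dagger}$, the $SO(4)$ covariant currents of [2] are

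$$G^\mu=\kappa^{-1/2}\operatorname{tr}(\bar\tau^\mu Q+\tau^\mu\bar Q),\qquad i\varepsilon^{\rho\sigma\mu\nu}T^{\mu\nu}=\operatorname{tr}\bar\tau^\rho(\mathsf D^0\tau^\sigma+\tau^\sigma\mathsf F^0).$$

Dropping the superscript $(1)$, the defining OPEs in Appendix A of [2] give

$$\{G^\mu,\Phi_0\}=-\Phi^\mu_{1/2},\qquad\{G^\mu,\Phi^\nu_{1/2}\}=\tfrac12\varepsilon^{\mu\nu\rho\sigma}\Phi_1^{\rho\sigma},$$

$$\{G^\mu,\Phi_1^{\mu\rho}\}=-3\Phi^\rho_{3/2}-\frac{4i}\kappa\varepsilon^{\rho\sigma\mu\nu}T^{\mu\nu}\Phi^\sigma_{1/2},\qquad\{G^\rho,\Phi^\rho_{3/2}\}=-4\tilde\Phi.\tag{C.1}$$

The basic brackets are $\{Q,Q\}=0$ and

$$\{Q_{a\alpha},\bar Q_{\beta b}\}=\delta_{\alpha\beta}(\mathsf{CB})_{ab}-\mathsf D_{ab}\mathsf F_{\beta\alpha}+\delta_{ab}(\bar\theta\mathsf A\theta)_{\beta\alpha},$$

$$\Psi_{a\gamma}\equiv\{Q_{c\gamma},\{Q_{a\alpha},\bar Q_{\alpha c}\}\}=\big[-3\mathsf{CA}\theta+2(d+f)Q-\mathsf DQ-Q\mathsf F\big]_{a\gamma}.$$

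We use $\tau^\mu_{a\alpha}\bar\tau^\mu_{\beta b}=2\delta_{ab}\delta_{\alpha\beta}$ and $4\varepsilon^{\mu\nu\rho\sigma}=\operatorname{tr}(\tau^\mu\bar\tau^\nu\tau^\rho\bar\tau^\sigma-\tau^\rho\bar\tau^\nu\tau^\mu\bar\tau^\sigma)$. The part of $\Phi^\rho_{3/2}$ with fermion number 1 is then

$$\kappa^{-3/2}\operatorname{tr}\bar\tau^\rho\Big[-\tfrac43\Psi+\tfrac83(\mathsf D^0Q+Q\mathsf F^0)\Big]=4\kappa^{-3/2}\operatorname{tr}\bar\tau^\rho M,$$

$$M=\mathsf{CA}\theta+\mathsf DQ+Q\mathsf F-(d+f)Q.$$

Bracketing the four terms of $M_{a\gamma}$ with $\bar Q_{\gamma a}$ gives, in order,

$$2\operatorname{tr}\mathsf{CAB}+2\operatorname{tr}\bar\theta\mathsf A^2\theta-d\operatorname{tr}\bar\theta\mathsf A\theta-f\operatorname{tr}\mathsf{CB},$$

$$2\operatorname{tr}\mathsf{CBD}-f\operatorname{tr}\mathsf D^2+d\operatorname{tr}\bar\theta\mathsf A\theta+2\operatorname{tr}\bar QQ,$$

$$2\operatorname{tr}\bar\theta\mathsf A\theta\mathsf F-d\operatorname{tr}\mathsf F^2+f\operatorname{tr}\mathsf{CB}-2\operatorname{tr}\bar QQ,$$

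$$-(d+f)\,\mathcal Y_2,\qquad\mathcal Y_2\equiv2\operatorname{tr}\mathsf{CB}+2\operatorname{tr}\bar\theta\mathsf A\theta-df.$$

With $\mathcal Y_3=\operatorname{tr}(\mathsf{CAB}+\mathsf{CBD})+\operatorname{tr}(\bar\theta\mathsf A^2\theta+\bar\theta\mathsf A\theta\mathsf F)$, their sum is

$$\mathcal Z=2\mathcal Y_3-f\operatorname{tr}\mathsf D^2-d\operatorname{tr}\mathsf F^2-(d+f)\mathcal Y_2.\tag{C.2}$$

Charge conjugation, $E\to-E^t$ and $\psi\leftrightarrow-\bar\psi$, rotates $G^\mu$ by an element of $SO(4)$ and reverses the sign of $\Phi_0$. So $\tilde\Phi$ is odd. Since $\mathcal Z$ is also odd, the conjugate part of $\Phi_{3/2}$ contributes equally. Only terms of fermion number zero enter $o(\tilde\Phi)$, and its symbol is $-4\mathcal Z/\kappa^2$.

The symbol of $\mathcal C_3$ is $\operatorname{tr}(E+q)^3-\operatorname{tr}(K+q)^3$ with $q=-\frac12(d+f)$. It expands to

$$3\mathcal Y_3+\operatorname{tr}\mathsf D^3+\operatorname{tr}\mathsf F^3+3q\big(\mathcal Y_2+df+\operatorname{tr}\mathsf D^2+\operatorname{tr}\mathsf F^2\big)-4q^3.$$

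The Cayley–Hamilton identity gives $\operatorname{tr}\mathsf D^3=\frac32d\operatorname{tr}\mathsf D^2-\frac12d^3$, and likewise for $\mathsf F$. The expression above therefore equals $\frac32\mathcal Z$. Hence the two sides of (4.13) have the same cubic terms.

### C.2 The lower terms

The difference of the two sides of (4.13) has degree at most 2, has fermion number zero, and is invariant under $U(N)\times SU(2)\times SU(2)$. Order it with $\bar\theta$ on the right.

Its fermion-free part is odd under charge conjugation, and is therefore a multiple of $d$. The remaining invariants are $p$, $dp$, $\mathsf A_{ji}\theta_{i\alpha}\bar\theta_{\alpha j}$ and two quartic terms. With $l^-$ the $SU(2)_N$ spin, the difference can thus be written as

$$c_1\phi_0+c_2\,l^-(l^-+1)+c_3\,p+c_4\,p^2+c_5\,p\,\phi_0+c_6\,Z.\tag{C.3}$$

After the subtraction in (4.12), the eigenvalues on the minimal representations [4,2] are

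$$\tilde\phi(f;0)=-\frac{4N(k+2N+3)}{3\kappa^2},\qquad\tilde\phi(0;f)=\frac{4k(2k+N+3)}{3\kappa^2}.\tag{C.4}$$

Both agree with (4.13). The first gives $c_1=0$.

Spectral flow by $K_{NN}$ fixes every coset current. It yields the field identification [16]

$$\Lambda^+\to(\Lambda^+_{N+2}+k,\Lambda^+_1,\dots,\Lambda^+_{N+1}),\qquad\Lambda^-\to(\Lambda^-_N+k+2,\Lambda_1^-,\dots,\Lambda^-_{N-1}).\tag{C.5}$$

Suppose that the extremal state lies in $\mathcal R$ and that $\Lambda^-_N=\Lambda^+_{N+2}$. Put $y=y^+_{N+2}=y_N^--1$. Then (C.5) raises these two entries by $\kappa$, permutes the others, and creates two boxes with $r=\frac12$. The new extremal state again lies in $\mathcal R$. The values of $\phi_0$ and $l^-$ are unchanged, while

$$\Delta p=2,\qquad\Delta Z=4(y+\kappa),\qquad\Delta\mathcal C_3=-3\kappa(2y+\kappa+1).$$

The right-hand side of (4.13) is invariant under these changes, and hence so is (C.3).

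Apply this to $(0;0)$, $(f;f)$ and $(f;0)$. Their values of $(y,\kappa\phi_0)$ are

$$\big(-\tfrac{N+1}2,\,0\big),\qquad\big(-\tfrac{N+1}2,\,2\big),\qquad\big(-\tfrac{N+2}2,\,-N\big).$$

These points are not collinear, so $c_5=c_6=0$ and $c_3+2c_4=0$. Applying (C.5) twice to the vacuum gives $c_3+4c_4=0$. Finally, the second value in (C.4) gives $c_2=0$. This proves (4.13).
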